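# A Discontinuous Transition in Noisy Learning by Nonlinear Perceptrons, without Assuming Replica Symmetry

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove that a sigmoid perceptron trained on noisy examples with quadratic error and weak weight decay has a first-order phase transition when the noise is sufficiently large. The same holds at any positive noise if the teacher's gain is sufficiently high. Luo and Wong predicted such a transition from a replica-symmetric theory that is unstable in one of the two phases. Our proof uses no ansatz. Two exact cavity inequalities and a virial identity show that a whole interval of weight magnitudes is forbidden to ground states, simultaneously for all nearly binary labelings of the inputs. The phases on the two sides of this interval meet along a Lipschitz line, which reaches zero weight decay at a finite training set size. Across the line the ground state energy has a corner and the weight magnitude jumps. At large noise the generalization error jumps too. An extensive energy barrier separates the phases and produces hysteresis.

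## I. INTRODUCTION

Much of what is known about learning in large networks comes from the replica method [1] and the cavity method [2]. In their simplest, replica-symmetric (RS) form, both require the Almeida-Thouless (AT) stability condition [3]. This condition fails when the distribution of activations has a gap [4]. The difficulty already arises for a single sigmoid unit with quadratic error, whose energy can have exponentially many local minima [5].

Discontinuous changes of generalization ability are among the best known predictions of these methods [6], and they have been proved for Bayes-optimal learning [7]. Transitions driven by weight decay were found in the high temperature limit by Ahr, Biehl and Schlösser [8]. Luo and Wong [9] studied the ground state of a sigmoid perceptron with a noisy teacher. They predicted a first-order line between a good generalization phase with a short weight vector and a poor one with a long weight vector, in which some examples are sacrificed. As they pointed out, their solution violates the AT condition throughout the poor phase. In one of their examples the theory places the transition at 5.95 examples per weight, while the simulated jumps occur at 4.29 and 4.84.

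Later rigorous work has not, to our knowledge, decided whether this transition exists. Vilucchio *et al.* [10] proved the RS formulas for nonconvex losses, assuming the AT condition and the absence of gaps. Results on the triviality of the landscape require large training sets [11,12]. Formulas with full replica symmetry breaking were predicted for such learning problems [13] and have recently been proved for spherical perceptrons [14,15]. They express the energy at fixed weight magnitude as an infinite-dimensional variational problem. They do not by themselves show whether two separated magnitudes can both be optimal.

In this paper we prove that the transition exists in the model of Ref. [9] for all sufficiently large noise. We compare a ground state with trial states that shift the activation of one example, in the spirit of stability bounds for glasses [16]. The resulting inequalities hold however rough the landscape is, and they exclude an interval of weight magnitudes. Deducing a first-order transition from forbidden values of an order parameter is a strategy borrowed from lattice models [17].

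Section II defines the model. Section III derives the cavity inequality and shows that long weight vectors feel weak forces. Section IV establishes the forbidden interval, and Sec. V proves the main result, Theorem 2. Section VI discusses what remains open. Probabilistic estimates are collected in the Appendices.

## II. THE MODEL

Let $f(x)=(1+e^{-x})^{-1}$. There are $p=\alpha N$ inputs $\mathbf a_\mu=\boldsymbol\xi^\mu/\sqrt N$, where the $\boldsymbol\xi^\mu$ are independent standard Gaussian vectors in $\mathbb R^N$. A teacher $\mathbf B$ with $|\mathbf B|^2=N$ produces the labels

$$O_\mu=f\big(\kappa(y_\mu+T\eta_\mu)\big),\qquad y_\mu=\mathbf B\cdot\mathbf a_\mu ,\tag{1}$$

with independent standard Gaussian noise $\eta_\mu$. The model of Ref. [9] has gain $\kappa=1$. We allow any $\kappa\in(0,\infty]$, where $\kappa=\infty$ gives binary labels.

A student $\mathbf J$ has activations $x_\mu=\mathbf J\cdot\mathbf a_\mu$, magnitude $q=|\mathbf J|^2/N$ and energy

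$$E(\mathbf J)=\frac12\sum_{\mu=1}^p[O_\mu-f(x_\mu)]^2+P(\mathbf J),\qquad P(\mathbf J)=\frac\lambda2|\mathbf J|^2 .\tag{2}$$

A *ground state* is a global minimizer of $E$. The generalization error is defined by $\varepsilon_g^2=\mathbb E[O-f(x)]^2$ for a fresh example.

Put $s_\mu=1$ if $O_\mu\ge1/2$ and $s_\mu=-1$ otherwise. Define the stability $z_\mu=s_\mu x_\mu$ and the softness $o_\mu=\min(O_\mu,1-O_\mu)$. Example $\mu$ contributes $\ell_\mu(z_\mu)$ to the energy, where

$$\ell_\mu(z)=\tfrac12[f(-z)-o_\mu]^2,\qquad -\ell_\mu'(z)=g(z)-o_\mu f'(z),\qquad g(z)=f(-z)f'(z).\tag{3}$$

Thus $g$ is the force on an example with a binary label. From $f'(z)=f(z)f(-z)$ and $|f''|\le f'$ we obtain

$$0\le\ell_\mu\le\tfrac12,\qquad |\ell_\mu-\tfrac12f(-z)^2|\le o_\mu,\qquad |\ell_\mu'|\le e^{-|z|},\qquad |\ell_\mu''|\le\min\{1,\,3e^{-|z|},\,2g+o_\mu\},\tag{4}$$

$$\tfrac18e^{-2|z|}\le g(z)\le\min\{\tfrac14,e^{-|z|}\},\qquad g(z+t)\le e^{2|t|}g(z).\tag{5}$$

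The macroscopic parameters of our analysis are

$$h=\frac1N\sum_\mu g(z_\mu),\qquad \tau=\frac1N\sum_\mu o_\mu,\qquad \zeta=\lambda+\tau,\qquad\theta=h+\zeta .\tag{6}$$

For the labels (1), the bound $f(-|x|)\le e^{-|x|}$ gives

$$\sigma\equiv\mathbb E\,o_\mu\le\frac1{\kappa\sqrt{1+T^2}} .\tag{7}$$

Either large noise or high gain therefore makes the labels nearly binary. We call an example *saturated* if $o_\mu\le o_*\equiv f(-5)/2$. At most $N\tau/o_*$ examples are unsaturated.

In Secs. III and IV the labels are arbitrary numbers in $[0,1]$ and may depend on all the inputs. There we also allow any *penalty of strength* $\lambda\ge0$, meaning a $C^2$ function with $\nabla P(0)=0$ and $\nabla^2P\preceq\lambda I$. We write w.h.p. for "with probability tending to one as $N\to\infty$". The positive constants $c$ and $C$ do not depend on $N$ and may change from line to line.

## III. CAVITY INEQUALITIES

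Let $\mathbf J$ be a ground state, and define

$$D_\mu(t)=\ell_\mu(z_\mu+t)-\ell_\mu(z_\mu)-\ell_\mu'(z_\mu)\,t .$$

Choose an example $\mu$ and a vector $\mathbf v$ with $\mathbf a_\mu\cdot\mathbf v=1$. The trial state $\mathbf J+ts_\mu\mathbf v$ cannot have lower energy, and $\nabla E(\mathbf J)=0$. Hence, for every real $t$,

$$-D_\mu(t)\le\sum_{\nu\ne\mu}D_\nu(t\,s_\mu s_\nu\,\mathbf a_\nu\cdot\mathbf v)+\frac\lambda2t^2|\mathbf v|^2 .\tag{8}$$

The right side plays the role of the background adjustment energy of Ref. [9], but no expansion has been made.

Since $\mathbf J$ depends on all the inputs, we need properties that hold uniformly over subsets of examples. Fix $\bar\alpha\ge2$, and put $K=\sqrt{\bar\alpha}+2$ and $G_{\mu\nu}=\mathbf a_\mu\cdot\mathbf a_\nu/|\mathbf a_\mu|^2$. In this section and the next, $c$ and $C$ depend only on $\bar\alpha$. Appendix A proves the following.

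**Lemma 1.** For each $\delta\in(0,1/8]$ there is $r>0$ such that w.h.p. the first $\lfloor\bar\alpha N\rfloor$ inputs have these properties.

(a) $\sum_\mu(\mathbf a_\mu\cdot\mathbf v)^2\le K^2|\mathbf v|^2$ for all $\mathbf v$. For all $\mu$, $|\mathbf a_\mu|^2\ge1/2$ and $\sum_{\nu\ne\mu}G_{\mu\nu}^8\le CN^{-3}$.

(b) For every set $S$ of at least $(1+\delta)N$ examples and all $\mathbf v$, $\sum_{\mu\in S}(\mathbf a_\mu\cdot\mathbf v)^2\ge r^2|\mathbf v|^2$.

(c) For every set $S$ of at most $(1+\delta)N$ examples and every set $M$ of $\lceil\delta^2N\rceil$ examples, there are $\mu\in M$ and $\mathbf v$ with

$$\mathbf a_\mu\cdot\mathbf v=1,\qquad|\mathbf v|^2\le2/\delta,\qquad\sum_{\nu\in S\setminus\{\mu\}}(\mathbf a_\nu\cdot\mathbf v)^2\le80\,\delta .$$

By (b), a long weight vector can keep hardly more than $N$ examples in the steep part of the sigmoid. By (c), so few examples leave directions in which the background offers almost no resistance. The forces must then be small.

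**Lemma 2.** For each $\theta_0>0$ there are $q_0,\zeta_0>0$ such that the following holds w.h.p. For all $p\le\bar\alpha N$, and all labels and penalties with $\zeta\le\zeta_0$, every ground state with $q>q_0$ has $\theta\le\theta_0$.

*Proof.* Take $\delta$ and $r$ as in Lemma 1, and set $L=1/\delta$, $q_0=\bar\alpha L^2/r^2$ and $\zeta_0=\delta^2$. Let $S=\{\nu:|z_\nu|\le L\}$. If $|S|\ge(1+\delta)N$, part (b) would give $r^2qN\le\bar\alpha NL^2$, contrary to $q>q_0$. So $|S|<(1+\delta)N$.

For $\nu\in S$ we use $D_\nu(t)\le t^2/2$. For $\nu\notin S$, Eq. (4) gives $D_\nu(t)\le\frac32e^{-L/2}t^2$ when $|t|\le L/2$, and $D_\nu(t)\le\frac12+e^{-L}|t|$ when $|t|>L/2$. In both cases $D_\nu(t)\le4\delta^2t^2$.

Given any set $M$ of $\lceil\delta^2N\rceil$ examples, insert the pair $\mu,\mathbf v$ from part (c) into Eq. (8). The right side is at most

$$\Big(40\delta+4\delta^2K^2\,\frac2\delta+\frac\lambda\delta\Big)t^2\le K'\delta\,t^2,\qquad K'=41+8K^2 .$$

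Since $D_\mu(t)\le\frac12-\ell_\mu'(z_\mu)t$, the quadratic $\frac12-\ell_\mu'(z_\mu)t+K'\delta t^2$ is nonnegative for all $t$. Thus $|\ell_\mu'(z_\mu)|\le\sqrt{2K'\delta}$.

As $M$ was arbitrary, at most $\delta^2N$ examples violate this bound. Equation (3) now gives $h\le\bar\alpha\sqrt{2K'\delta}+\delta^2+\tau$. Hence $\theta\le\bar\alpha\sqrt{2K'\delta}+3\delta^2$, which is below $\theta_0$ for small $\delta$. ∎

## IV. BAND GAPS AND FORBIDDEN WEIGHT MAGNITUDES

Weak forces open a wide, one-sided gap among the stabilities. Misclassified examples then lie so far out that they hardly resist a growth of $\mathbf J$, while correctly classified ones favor it. Only the penalty and the softness of the labels can stop this growth.

**Theorem 1.** There are $q_*\ge1$ and $\zeta_*\in(0,1)$, depending only on $\bar\alpha$, such that the following holds w.h.p., simultaneously for all $N\le p\le\bar\alpha N$ and all labels and penalties with $\zeta\le\zeta_*$. In every ground state with $q>q_*$, no saturated example has its stability in $[-U,5]$, where

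$$U=\max\big\{2\ln(1/\theta),\ \min(\theta^{-1/3},N^{1/3})\big\}.\tag{9}$$

Moreover,

$$\theta\le C\zeta q\qquad\text{and}\qquad q\ge c\ln^2\zeta .\tag{10}$$

If $\zeta=0$, there is no ground state with $q>q_*$.

Following Ref. [9], we call the saturated examples with $z_\mu<-U$ *sacrificed*.

*Proof.* Let $\theta_*<1$ be a small constant, fixed by the requirements below. Lemma 2 supplies $q_*$ and $\zeta_*$ such that the ground states in question have $\theta\le\theta_*$.

We apply Eq. (8) a second time, now with $\mathbf v=\mathbf a_\mu/|\mathbf a_\mu|^2$. Lemma 1(a) implies $|G_{\mu\nu}|\le N^{-1/3}$ for $\nu\ne\mu$ and large $N$. Put $b_\nu=g(z_\nu)+o_\nu\in[0,1]$. By Eqs. (4) and (5),

$$D_\nu(\pm tG_{\mu\nu})\le t^2e^{2|t|N^{-1/3}}\,b_\nu G_{\mu\nu}^2 .$$

Hölder's inequality gives

$$\sum_{\nu\ne\mu}b_\nu G_{\mu\nu}^2\le(N\theta)^{3/4}(CN^{-3})^{1/4}\le C\theta^{3/4}.$$

The penalty term is at most $\lambda t^2\le\theta^{3/4}t^2$. Therefore

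$$-D_\mu(t)\le C\,\theta^{3/4}\,t^2\,e^{2|t|N^{-1/3}}\qquad\text{for all }\mu\text{ and }t.\tag{11}$$

For $|t|\le2U$ and $N\ge32^3$, the right side is at most $C\theta^{1/2}\ln^2\theta$ or $C\theta^{1/12}$, according to which term attains the maximum in Eq. (9). For small $\theta_*$ we conclude that

$$D_\mu(t)\ge-\tfrac16\qquad\text{for }|t|\le2U .\tag{12}$$

Now let $\mu$ be saturated. There are two cases to exclude.

*Case 1:* $|z_\mu|\le5$. Here $-\ell_\mu'(z_\mu)\ge g(z_\mu)/2\ge e^{-10}/16$. The shift $t=-16e^{10}$ gives $D_\mu(t)\le\frac12-1$. For small $\theta_*$ we have $|t|\le2U$, so this contradicts Eq. (12).

*Case 2:* $z_\mu=-u$ with $5\le u\le U$. The shift $t=2u$ corrects the example, and

$$D_\mu(2u)\le-\tfrac12(1-2o_\mu)\tanh\frac u2+2ue^{-u}\le-\tfrac14\tanh\tfrac52+10e^{-5}<-\tfrac16 .$$

This also contradicts Eq. (12), so the gap is established.

Next we use the virial identity $\mathbf J\cdot\nabla E=0$, which reads

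$$\sum_\mu g(z_\mu)z_\mu=\mathbf J\cdot\nabla P+\sum_\mu o_\mu f'(z_\mu)z_\mu .\tag{13}$$

The right side is at most $N(\lambda q+\tau)$. To compare the left side with $Nh$, consider $g(z)(1-z)$. It is negative for $z>5$, and it is always at most $(1+|z|)e^{-|z|}\le1$. For a sacrificed example it is at most $[1+2\ln(1/\theta)]\theta^2$. Every example with $z_\mu\le5$ is either unsaturated or sacrificed, so

$$h\le\lambda q+\tau+\frac\tau{o_*}+\bar\alpha\,[1+2\ln(1/\theta)]\,\theta^2 .$$

For small $\theta_*$ the last term is at most $\theta/2$. Since $q\ge1$, we get $\theta\le C\zeta q$.

Finally, the mean of $|z_\mu|$ over the first $N$ examples is at most $K\sqrt q$. Equation (5) and Jensen's inequality yield

$$\tfrac18e^{-2K\sqrt q}\le h\le C\zeta q .$$

This is impossible if $\zeta=0$. Otherwise it implies $\ln(1/\zeta)\le C\sqrt q$. ∎

The constant $q_*$ does not depend on $\zeta$, so the forbidden interval $(q_*,c\ln^2\zeta)$ becomes arbitrarily wide as $\zeta\to0$. Without weight decay, the theorem covers all $2^p$ binary labelings at once: the least-squares estimator either does not exist or has $q\le q_*$. The maximum likelihood estimator of logistic regression behaves differently, growing without bound as its existence threshold is approached [18].

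## V. PHASE TRANSITIONS

We return to the labels (1) and the quadratic weight decay. A state is called *good* if $q\le q_*$ and *poor* if $q\ge3q_*$.

**Theorem 2.** Fix $T_0>0$. There are positive constants $\bar\alpha,q_*,\lambda_0,\sigma_0,b,c$, depending only on $T_0$, with the following property. Let $T\ge T_0$ and $\sigma\le\sigma_0$. For large $N$ there is a deterministic function $\lambda_N(\alpha)\in[0,\lambda_0]$ with

$$|\lambda_N(\alpha)-\lambda_N(\alpha')|\le\tfrac12|\alpha-\alpha'|,\qquad\lambda_N(\alpha)=\lambda_0\ \text{ for }\alpha\le2+c,\qquad\lambda_N(\bar\alpha)=0,$$

such that w.h.p., simultaneously for all $\alpha=p/N\in[2,\bar\alpha]$ and $\lambda\in[0,\lambda_0]$:

(i) Every ground state is good or poor. Poor ground states have $q\ge c\ln^2(\lambda+\sigma)$.

(ii) All ground states are good if $\lambda\ge\lambda_N(\alpha)+N^{-1/3}$. All are poor if $\lambda\le\lambda_N(\alpha)-N^{-1/3}$.

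(iii) If $\lambda_N(\alpha)<\lambda_0$ and $\lambda_N(\alpha)/2\le\lambda\le\lambda_N(\alpha)-N^{-1/3}$, every ground state sacrifices at least $cN$ examples and has $q\ge c(\lambda+\sigma)^{-2/5}$.

(iv) Every $\mathbf J$ with $q=2q_*$ has $E(\mathbf J)\ge\inf E+bN$.

Furthermore, w.h.p. ground states exist and are good for all $\alpha\ge\bar\alpha$ and $\lambda\in[0,\lambda_0]$.

By Eq. (7), the choice $T_0=1$ covers the model of Ref. [9] for every $T\ge\max(1,1/\sigma_0)$.

*Proof.* Appendix B first provides an integer $\bar\alpha$ and a magnitude $q_1$ that bounds the ground states for $\alpha\ge\bar\alpha$. We take $q_*\ge q_1$ from Theorem 1, which remains true when $q_*$ is increased. This proves the last assertion. The constants $\lambda_0$ and $\sigma_0$ are chosen afterwards, as small as each step requires.

*Forbidden interval.* By the law of large numbers, w.h.p. $\tau\le2\bar\alpha\sigma$ for all $p\le\bar\alpha N$. Hence $\zeta\le2\bar\alpha(\lambda+\sigma)$. Choose $\zeta_1\le\zeta_*$ such that Eq. (10) forces $q\ge3q_*$ whenever $\zeta\le\zeta_1$, and arrange that $\zeta\le\zeta_1/2$. Theorem 1 then gives (i).

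*Transition line.* Define

$$E_<=\min_{q\le q_*}E,\qquad E_>=\inf_{q\ge3q_*}E,\qquad\Delta(\alpha,\lambda)=\frac{E_>-E_<}N,\qquad\bar\Delta=\mathbb E\Delta .$$

Both energies are infima of nondecreasing affine functions of $\lambda$, so they are continuous for $\lambda\ge0$. The slopes are at most $Nq_*/2$ for $E_<$ and at least $3Nq_*/2$ for $E_>$. Adding an example raises each energy by an amount in $[0,1/2]$. Consequently, for $\lambda'\ge\lambda$,

$$\Delta(\alpha,\lambda')-\Delta(\alpha,\lambda)\ge\lambda'-\lambda,\qquad|\Delta(\alpha',\lambda)-\Delta(\alpha,\lambda)|\le\tfrac12|\alpha'-\alpha| .\tag{14}$$

Set

$$\lambda_N(\alpha)=\sup\{\lambda\in[0,\lambda_0]:\bar\Delta(\alpha,\lambda)\le0\},$$

with $\sup\emptyset=0$. Its Lipschitz bound follows from Eq. (14), and its two end values are obtained in Appendix B. At $\lambda=\lambda_N$ we have $\bar\Delta\le0$ if $\lambda_N>0$, and $\bar\Delta\ge0$ if $\lambda_N<\lambda_0$.

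Replacing one example changes $\Delta$ by at most $1/N$. The bounded difference inequality gives

$$\Pr\big(|\Delta-\bar\Delta|\ge N^{-1/3}\big)\le2\exp(-2N^{1/3}/\bar\alpha).\tag{15}$$

Apply this at $\lambda=\lambda_N(\alpha)$ for each of the $O(N)$ values of $p$. By Eq. (14), $\Delta>0$ in the first range of (ii) and $\Delta<0$ in the second. Together with (i), this proves (ii).

*Size of the jump.* Appendix B shows that $E_<\ge e_0N$, where $e_0>0$ depends only on $\bar\alpha$ and $q_*$. In the situation of (iii) we have $\bar\Delta=0$ at $\lambda_N$, so the ground state energy there is at least $e_0N-N^{2/3}$. Halving the weight decay at most halves the energy of any state. Thus $\min E\ge e_0N/3$ in the range of (iii).

Consider a ground state in that range, with $n_s$ sacrificed examples. Since $g(z)z^2\le1$, Eq. (13) and the Cauchy-Schwarz inequality give $\lambda q\le\sqrt{\bar\alpha h}+\tau$. An example with $z_\mu>5$ costs at most $g(z_\mu)+o_\mu$. The unsaturated examples cost at most $N\tau/(2o_*)$ in total. Therefore

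$$e_0N/3\le E\le n_s/2+C\sqrt\theta\,N .$$

By Eq. (10), $q$ exceeds any prescribed constant when $\lambda_0$ and $\sigma_0$ are small. A second use of Lemma 2 then makes $C\sqrt\theta\le e_0/6$, so $n_s\ge e_0N/3$.

Here $\theta\ge\lambda\ge N^{-1/3}/2$, so $U\ge\theta^{-1/3}$. Lemma 1(a) gives $K^2qN\ge n_sU^2$. Hence $q\ge c\theta^{-2/3}\ge c(\zeta q)^{-2/3}$, that is, $q\ge c\zeta^{-2/5}$. This proves (iii).

*Barrier.* Take a smooth function $\chi$ with values in $[0,1]$, supported in $(q_*,3q_*)$, with $\chi(2q_*)=1$. The Hessian of $N\chi(|\mathbf J|^2/N)$ is $2\chi'I+4\chi''\mathbf J\mathbf J^{\mathsf T}/N$, which has bounded norm. The modified energy

$$\tilde E=E-bN\chi(q)$$

thus has a penalty of strength $\lambda+Cb$. Choose $b$ with $Cb\le\zeta_1/2$. For $\lambda>0$, $\tilde E$ has a ground state, and Theorem 1 places it where $\chi=0$. Hence $\min\tilde E\ge\min E$. Evaluating $\tilde E$ at $q=2q_*$ gives (iv). The case $\lambda=0$ follows by letting $\lambda\downarrow0$. ∎

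The theorem has three further consequences.

*Corner of the energy.* For $\lambda>0$ the limit $e(\alpha,\lambda)=\lim_N\min E/N$ exists in probability (Appendix C). It is concave in $\lambda$. Suppose that $\lambda_N(\alpha)\to\lambda_c$ along a subsequence. The slope of $\min E/N$ in $\lambda$ is $q/2$ almost everywhere, so (ii) gives

$$\partial_\lambda e\ge\tfrac32q_*\ \text{ on }(0,\lambda_c),\qquad\partial_\lambda e\le\tfrac12q_*\ \text{ on }(\lambda_c,\lambda_0),\tag{16}$$

where the derivatives may be one-sided. These inequalities determine $\lambda_c$ from $e$. Therefore the whole sequence $\lambda_N$ converges to a Lipschitz curve $\lambda_c(\alpha)$. This curve runs from $\lambda_0$ to $0$, so it takes intermediate values on a nonempty open set of $\alpha$. At each such point $e$ has a corner, and the transition is of first order.

*Jump of the generalization error.* Let $O'$ be the indicator of $\eta>0$. It is independent of $x$, and $\mathbb E|O-O'|\le\sigma+\pi^{-1}\arctan(1/T)$. Also

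$$\mathbb E[O'-f(x)]^2=\tfrac12-W(q),\qquad W(q)=\mathbb E f'(\sqrt q\,u),$$

with $u$ standard Gaussian. The function $W$ decreases strictly from $1/4$ to $0$. For $\kappa\ge1$ it follows that every student satisfies

$$\big|\varepsilon_g^2-\tfrac12+W(q)\big|\le3/T .\tag{17}$$

Across the line, $\varepsilon_g^2$ therefore jumps by at least $W(q_*)-W(3q_*)-6/T$. This is bounded below by a positive constant for all large $T$.

*Hysteresis.* At a point of the line with $0<\lambda_N<\lambda_0$, the best good state and the best poor state both lie within $N^{2/3}$ of the ground state energy. Start from either one. Add or remove up to $bN$ examples, keeping $\alpha\in[2,\bar\alpha]$, and let the weights follow gradient flow between changes. Each change raises the excess over the ground state energy by at most $1/2$, and the flow does not raise it. The excess stays below $bN$, so by (iv) the weights never cross $q=2q_*$. The trained network thus remembers its phase over an interval of $\alpha$ whose width does not vanish with $N$.

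## VI. CONCLUSION AND REMARKS

We have shown that the discontinuous transition predicted by Luo and Wong is a property of the exact ground states at large noise, although their description of the poor phase is unstable. The jumps in weight magnitude and generalization error, the sacrifice of a finite fraction of the examples and the hysteresis all follow without any assumption on replica symmetry. The transition line lies strictly beyond $\alpha=2$ and reaches zero weight decay at finite $\alpha$. The forbidden interval behind it does not depend on the teacher at all, since Theorem 1 holds for every nearly binary labeling.

Several questions remain open. Our constants are far from optimal, so the theorem does not reach the particular values $T=1$ and $T=5$ simulated in Ref. [9]. We do not know whether the transition survives at unit gain and small noise. We have not shown that $\lambda_c(\alpha)$ is monotonic, only that every passage between the two phases is discontinuous. The predicted critical end point lies outside the strip $\lambda\le\lambda_0$ treated here.

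## APPENDIX A: UNIFORM PROPERTIES OF THE INPUTS

We prove Lemma 1. Constants in this appendix may depend on $\delta$, except in part (a).

*Part (a).* The first two bounds are standard for Gaussian matrices [19]. Given $\mathbf a_\mu$ with $|\mathbf a_\mu|^2\ge1/2$, the $G_{\mu\nu}$ with $\nu\ne\mu$ are independent centered Gaussians of variance at most $2/N$. Hence $\sum_{\nu\ne\mu}G_{\mu\nu}^8\le16N^{-4}\sum_\nu u_\nu^8$ with independent standard Gaussians $u_\nu$. Since $\mathbb Eu^8=105$, the fourth moment inequality shows that $\sum_\nu u_\nu^8>106\bar\alpha N$ has probability $O(N^{-2})$. A union bound over $\mu$ completes the proof.

*Part (b).* It suffices to treat sets of size $n=\lceil(1+\delta)N\rceil$. For a fixed set $S$, a fixed unit vector $\mathbf v$ and $t<1$, the chi-square lower tail gives

$$\Pr\Big(\sum_{\mu\in S}(\mathbf a_\mu\cdot\mathbf v)^2\le t^2\Big)\le(\sqrt e\,t)^n .$$

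The unit sphere has an $r$-net of at most $(3/r)^N$ points. If (a) holds and (b) fails, this event occurs for some $S$ and some net point, with $t=(1+K)r$. The probability of that is at most

$$2^{\bar\alpha N}(3/r)^N[\sqrt e\,(1+K)r]^n\le(Cr^\delta)^N,$$

which tends to zero for small $r$.

*Part (c).* We use concentration of spectral sums [20]. Let a matrix with at most $N$ rows have independent centered Gaussian entries of variance $1/N$, and singular values $\omega_i$. For a Lipschitz function $\psi$, the Hoffman-Wielandt inequality shows that $\sum_i\psi(\omega_i)$ is a Lipschitz function of the standardized entries, with the same constant as $\psi$. Deviations of order $N$ from its mean therefore have probability at most $e^{-cN^2}$.

Fix $S$ and $M$, and write $S'=S\setminus M$, $d=|M|$ and $m=\lceil\delta N\rceil$. Form an $N\times N$ matrix from the first $N$ inputs of $S'$, adding independent Gaussian rows if there are too few. Its singular values have the limiting density $\pi^{-1}\sqrt{4-\omega^2}$, which exceeds $0.55$ on $[0,1]$.

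Take $\psi=1$ on $[0,5\delta]$, decreasing linearly to zero at $6\delta$ and vanishing beyond. The mean of $\sum_i\psi(\omega_i)$ is at least $2.7\delta N$ for large $N$. So, except with probability $e^{-cN^2}$, at least $2.5\delta N$ singular values are at most $6\delta$. Within the span of their right singular vectors, impose orthogonality to the remaining inputs of $S'$, of which there are at most $\delta N$. We obtain an $m$-dimensional subspace $V$, independent of the inputs in $M$, on which

$$\sum_{\nu\in S'}(\mathbf a_\nu\cdot\mathbf v)^2\le36\delta^2|\mathbf v|^2 .\tag{A1}$$

Let $Y$ be the $d\times m$ Gaussian matrix of the projections onto $V$ of the inputs in $M$, and let $\Gamma=YY^{\mathsf T}$. Then

$$\mathbb E\,\|\Gamma-(m/N)I\|_F^2=\frac{d(d+1)m}{N^2}=(1+o(1))\,\delta^3d .$$

Apply spectral concentration to $Y$ with $\psi(\omega)=[\min(\omega,K)^2-m/N]^2$. This spectral sum is at most $\|\Gamma-(m/N)I\|_F^2$, with equality when (a) holds. It is at most $2\delta^3d$ except with probability $e^{-cN^2}$. There are at most $4^{\bar\alpha N}$ pairs $(S,M)$, so w.h.p. both spectral estimates hold for all of them.

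For each pair, some row $\mu\in M$ of $\Gamma-(m/N)I$ then has squared norm at most $2\delta^3$. In particular $\Gamma_{\mu\mu}\ge\delta-\sqrt{2\delta^3}\ge\delta/2$. Let $\mathbf v$ be the projection of $\mathbf a_\mu$ onto $V$, divided by $\Gamma_{\mu\mu}$. Then $\mathbf a_\mu\cdot\mathbf v=1$, $|\mathbf v|^2=1/\Gamma_{\mu\mu}\le2/\delta$, and

$$\sum_{\nu\in M\setminus\{\mu\}}(\mathbf a_\nu\cdot\mathbf v)^2=\sum_{\nu\ne\mu}\frac{\Gamma_{\mu\nu}^2}{\Gamma_{\mu\mu}^2}\le8\delta .$$

By Eq. (A1), the set $S'$ contributes at most $72\delta$. This proves (c).

## APPENDIX B: THE TWO ENDS OF THE TRANSITION LINE

*Large training sets.* Let $F(\mathbf J)=\frac12\mathbb Ef(-sx)^2$ for a fresh example, and let $H$ be the standard Gaussian tail function. Given the input, $s$ differs from the sign of $y$ with probability $H(|y|/T)\le1/2$. Hence every $\mathbf J\ne0$ has $\Pr(sx<0)\ge\varepsilon_B\equiv\mathbb EH(|y|/T)$. Since $f(-z)^2\ge\mathbf 1_{z<0}-2e^{-|z|}$,

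$$F(\mathbf J)\ge\varepsilon_B/2-q^{-1/2}.\tag{B1}$$

For the student $R\mathbf B$ with $R>0$,

$$2F(R\mathbf B)-\varepsilon_B=\mathbb E\big[f(-R|y|)^2-2H(|y|/T)\,f(-R|y|)\big].$$

Replacing $T$ by $T_0$ can only increase the right side. After this replacement, $R$ times the right side tends to $-1/\sqrt{2\pi}$ as $R\to\infty$, by dominated convergence. So there are $R,c_0>0$, depending only on $T_0$, with $F(R\mathbf B)\le\varepsilon_B/2-8c_0$. Put $q_1=c_0^{-2}$.

The function $\frac12f(-z)^2=\int\mathbf 1_{z\le t}\,g(t)\,dt$ is a mixture of indicators of half-spaces in the vector $s\mathbf a$. Half-spaces have VC dimension $N+1$. The expected supremum over $\mathbf J$ of the deviation of the training average from $F(\mathbf J)$ is therefore at most $C\sqrt{(N+1)/p}$, with $C$ absolute [19]. Choose an integer $\bar\alpha\ge3$ that makes this at most $c_0/2$ for $p\ge\bar\alpha N$. Require also $\sigma_0\le c_0/2$ and $\lambda_0R^2\le c_0$.

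By the bounded difference inequality, both this supremum and $p^{-1}\sum_\mu o_\mu$ are at most $c_0$, except with probability $2e^{-cp}$. Sum over $p\ge\bar\alpha N$ and use Eq. (4). W.h.p., for all such $p$ and all $\lambda\le\lambda_0$,

$$E(R\mathbf B)\le p\,(\varepsilon_B/2-5c_0),\qquad\inf_{q\ge q_1}E\ge p\,(\varepsilon_B/2-3c_0).$$

Thus ground states exist and have $q<q_1$. Also $\Delta(\bar\alpha,0)\ge2c_0$ w.h.p. Equation (15) then gives $\bar\Delta(\bar\alpha,0)>0$, so $\lambda_N(\bar\alpha)=0$.

*Small training sets.* Put $Z=K\sqrt{q_*}$ and $e_0=f(-Z)^2/4$. By Lemma 1(a), a good state has at most $N$ examples with $|z_\mu|>Z$. For $p\ge2N$ and $\tau\le e_0$, Eq. (4) gives

$$E_<\ge(2e_0-\tau)N\ge e_0N .\tag{B2}$$

We now use Gardner's capacity formula, proved in Ref. [21]. If $k\ge0$ and $\alpha\,\mathbb E(u+k)_+^2<1$, with $u$ standard Gaussian, then w.h.p. some unit vector has scalar product at least $k$ with each of $\alpha N$ independent standard Gaussian vectors in $\mathbb R^N$. Every $\alpha<2$ admits such a $k>0$.

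The components of $s_\mu\boldsymbol\xi^\mu$ orthogonal to $\mathbf B$ are independent standard Gaussian vectors in dimension $N-1$. Hence w.h.p. some $\mathbf J_0\perp\mathbf B$ with $q=1$ has $z_\mu\ge k>0$ on the first $\lfloor(2-e_0/4)N\rfloor$ examples. Choose $\Lambda$ with $\Lambda^2\ge3q_*$ and $f(-\Lambda k)^2\le e_0/8$. Then choose $\lambda_0$ and $\sigma_0$ so small that $\tau+\lambda_0\Lambda^2/2\le e_0/8$.

For $2\le\alpha\le2+e_0/4$, the remaining examples cost at most $e_0N/4+1/2$. So at $\lambda=\lambda_0$,

$$E_>\le E(\Lambda\mathbf J_0)\le e_0N/2+1/2 .$$

With Eqs. (B2) and (15), this gives $\bar\Delta(\alpha,\lambda_0)<0$, and hence $\lambda_N(\alpha)=\lambda_0$.

## APPENDIX C: THE THERMODYNAMIC LIMIT

This appendix is needed only for the existence of $e(\alpha,\lambda)$ and the convergence of $\lambda_N$. Theorems 1 and 2 do not depend on it.

We use the following case of a theorem of Fu and Sohn [15]. Let $\phi_\mu$ be independent, identically distributed random functions, independent of the Gaussian inputs, uniformly bounded and with a common Lipschitz constant. Then $N^{-1}\mathbb E\ln\int d\mathbf w\,\exp\sum_\mu\phi_\mu(\mathbf a_\mu\cdot\mathbf w)$ converges as $p/N\to\alpha$. Here $d\mathbf w$ is the uniform probability measure on the sphere $|\mathbf w|^2=N$.

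Write $\mathbf J=R\mathbf B+\rho\mathbf w$ with $\mathbf w\perp\mathbf B$ and $|\mathbf w|^2=N$. For fixed $R$, $\rho$ and $\beta$, apply the theorem in the orthogonal complement of $\mathbf B$, with

$$\phi_\mu(u)=-\frac\beta2\,[O_\mu-f(Ry_\mu+\rho u)]^2 .$$

On the event of Lemma 1(a), the energy is $C\sqrt N$-Lipschitz on sets of bounded $q$. A spherical cap of radius $\delta\sqrt N$ has measure at least $(\delta/3)^N$. The free energy and the minimum energy per weight at fixed $(R,\rho)$ thus differ by at most $C\delta+\beta^{-1}\ln(3/\delta)$.

Letting $\beta\to\infty$ and then $\delta\to0$ shows that the mean of this minimum converges. Bounded differences give convergence in probability. Finally, the minimum per weight is uniformly Lipschitz in $(R,\rho)$ on bounded sets, and ground states satisfy $R^2+\rho^2\le\alpha/\lambda$. A finite net in $(R,\rho)$ shows that $\min E/N$ converges.

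## REFERENCES

[1] E. Gardner, J. Phys. A **21**, 257 (1988); E. Gardner and B. Derrida, *ibid.* **21**, 271 (1988).

[2] M. Mézard, J. Phys. A **22**, 2181 (1989); K. Y. M. Wong, Europhys. Lett. **30**, 245 (1995).

[3] J. R. L. de Almeida and D. J. Thouless, J. Phys. A **11**, 983 (1978).

[4] M. Bouten, J. Phys. A **27**, 6021 (1994).

[5] P. Auer, M. Herbster and M. K. Warmuth, Adv. Neural Inf. Process. Syst. **8**, 316 (1996).

[6] G. Györgyi, Phys. Rev. A **41**, 7097 (1990).

[7] J. Barbier, F. Krzakala, N. Macris, L. Miolane and L. Zdeborová, Proc. Natl. Acad. Sci. USA **116**, 5451 (2019).

[8] M. Ahr, M. Biehl and E. Schlösser, arXiv:cond-mat/9901179.

[9] P. Luo and K. Y. M. Wong, *The cavity approach to noisy learning in nonlinear perceptrons*, arXiv:cond-mat/0107405.

[10] M. Vilucchio, Y. Dandi, M. Pirio Rossignol, C. Gerbelot and F. Krzakala, arXiv:2502.20003.

[11] S. Mei, Y. Bai and A. Montanari, Ann. Statist. **46**, 2747 (2018).

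[12] A. Montanari and B. Saeed, arXiv:2602.14969.

[13] A. Montanari and K. Zhou, arXiv:2606.28573.

[14] OpenAI, *The free energy of the spherical random perceptron*, preprint, github.com/openai/math (2026).

[15] Fu and Sohn, *Parisi formula for Ising and spherical perceptrons*, preprint (2026). We use the hypotheses as stated in Sec. 1.2 of H.-B. Chen and J.-C. Mourrat, arXiv:2611.20870.

[16] M. Müller and M. Wyart, Annu. Rev. Condens. Matter Phys. **6**, 177 (2015).

[17] R. Kotecký and S. B. Shlosman, Commun. Math. Phys. **83**, 493 (1982); M. Biskup and L. Chayes, *ibid.* **238**, 53 (2003).

[18] E. J. Candès and P. Sur, arXiv:1804.09753; P. Sur and E. J. Candès, arXiv:1803.06964.

[19] R. Vershynin, *High-Dimensional Probability* (Cambridge University Press, 2018).

[20] A. Guionnet and O. Zeitouni, Electron. Commun. Probab. **5**, 119 (2000).

[21] M. Shcherbina and B. Tirozzi, Commun. Math. Phys. **234**, 383 (2003); M. Stojnic, arXiv:1306.3979.
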